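\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Irreducibility of moduli spaces of rational curves]
{Irreducibility of moduli spaces of rational curves in holomorphic symplectic varieties of $K3^{[n]}$ type}
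\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n \geq 2$, we prove that the rational curves in the primitive class of a very general polarized variety of $K3^{[n]}$ type form a single irreducible family, and we compute the codimension of the locus which they sweep out. This extends results of Oberdieck, Shen, and Yin from Fano varieties of lines to all dimensions and polarizations, and from uniruled divisors to all codimensions. The proof specializes to a Beauville--Mukai system, where the limit curves are labelled by tuples of partitions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
The primitive class of a very general polarized $K3$ surface contains finitely many rational curves, and their number grows quickly with the degree. On a holomorphic symplectic variety of dimension $2n$, rational curves move in families of dimension at least $2n-2$. We show that in $K3^{[n]}$ type with $n \geq 2$ the primitive class contains exactly one family, whatever the degree.

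\subsection{Rational curves}
Throughout the paper, $(X,H)$ is a very general polarized holomorphic symplectic variety of $K3^{[n]}$ type with $n \geq 2$, and $\beta \in H_2(X,\BZ)$ is its primitive curve class. The space of stable maps $\Mbar_{0,0}(X,\beta)$ has pure dimension $2n-2$ by \cite[Proposition 1.1]{OSY}. Following Oberdieck, Shen, and Yin, write
\begin{equation}\label{decomp}
\Mbar_{0,1}(X,\beta) = M^0 \cup M^1 \cup \cdots \cup M^{n-1},
\end{equation}
where $M^i$ collects the components whose image in $X$ has codimension $i+1$. These images are algebraically coisotropic.

Mongardi and Pacienza \cite{MP} had conjectured that every $M^i$ is nonempty. The two main theorems of \cite{OSY} disprove this. The first is a numerical criterion for $M^0 \neq \emptyset$. The second concerns the Fano variety of lines in a cubic $4$-fold, and identifies the rational curves of class $\beta$ with the points of the surface of lines of the second type. That surface is nonsingular, and connected by Huybrechts \cite{H2}. Hence for this one polarization type the moduli space is irreducible and $M^1 = \emptyset$.

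For the other polarization types, existence results are known. The moduli space is nonempty \cite{MO, MP}. Charles, Mongardi, and Pacienza \cite{CMP} construct a component of $M^0$ whenever the criterion allows one. When it does not, they use \cite{KLM} to find a family covering a locus of codimension at least $2$, and show in some cases that the codimension equals $2$. These constructions give no information on further components.

\subsection{Irreducibility}
Our main result is the following.

\begin{thm}\label{irred}
Let $X$ be a very general polarized holomorphic symplectic variety of $K3^{[n]}$ type, with $n \geq 2$ and any polarization type. Let $\beta$ be the primitive curve class. Then $\Mbar_{0,0}(X,\beta)$ is irreducible and reduced.
\end{thm}

In particular exactly one term of \eqref{decomp} is nonempty, so the conjecture above fails for every polarization type.

\subsection{The locus of the curves}
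Let $(-,-)$ be the Beauville--Bogomolov form. The class of $\beta$ in $H_2(X,\BZ)/H^2(X,\BZ) \simeq \BZ/(2n-2)\BZ$ is defined up to sign; see \cite[Section 0.3]{OSY}. There are unique integers $\rho$ and $p$ with
\begin{equation}\label{invariants}
\pm[\beta] = \pm[\rho], \qquad 0 \leq \rho \leq n-1, \qquad (\beta,\beta) = 2p-2-\frac{\rho^2}{2n-2}.
\end{equation}
Since $(\beta,\beta)>0$, we have $p \geq 2$.

\begin{thm}\label{codim}
In the decomposition \eqref{decomp}, we have
\[ M^i \neq \emptyset \quad \Longleftrightarrow \quad i = \max(0,\, \rho - 2p). \]
\end{thm}

For $i=0$ this is the criterion of \cite{OSY}. Its first failure, at $n=8$ and $(\beta,\beta) = \frac{3}{14}$, has $\rho=5$ and $p=2$. There the rational curves of class $\beta$ fill one irreducible subvariety of codimension $2$.

Put $h = (\beta,-) \in H^2(X,\BQ)$. By \cite[Theorem 2.3]{OSY}, we have
\[ \ev_*[\Mbar_{0,1}(X,\beta)] = N_\beta\, h, \]
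where $N_\beta = (\phi^{n-1}/\Delta)_\beta$ is a Fourier coefficient of an explicit quasi-Jacobi form. Theorem \ref{irred} shows that this class is the class of a prime divisor whenever it is nonzero.

\begin{cor}\label{divisor}
If $2p \geq \rho$, then the union of all rational curves of class $\beta$ is a prime divisor of class $N_\beta h$. A general point of this divisor lies on exactly one of the curves.
\end{cor}

The hypothesis always holds for $n \leq 7$. By \cite[Table 1]{OSY}, the divisor has class $504H$ on a double EPW sextic and $11788H$ on a Debarre--Voisin $4$-fold.

\subsection{Idea of proofs}
We specialize $X$ to a Beauville--Mukai system $X_0 \to \BP^n$ on which $\beta$ has degree $1$ over the base. A limit curve over a general line consists of a section and a chain of rational curves in each nodal fiber. The multiplicities along a chain are recorded by a partition. On elliptic $K3$ surfaces these partitions were found by Bryan and Leung \cite{BL}, and the limit curves were studied by Chen \cite{C1}.

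We call the resulting data a \emph{state}. In Section \ref{sec:limits} we attach to every state an irreducible component of the moduli space of a nearby variety. When the line becomes tangent to the discriminant, two partitions interact by a simple rule, and states related by this rule give the same component. The rule connects all states apart from some totally symmetric ones.

In Section \ref{sec:components} we show that every component comes from a state. A component which comes only from symmetric states would sweep out a Lagrangian subvariety normalized by $\BP^n$. We exclude this using the cuspidal fibers.

\subsection{Conventions}
We work over $\BC$, mostly in the analytic topology. \emph{Very general} means outside a countable union of proper closed subsets of a component of the moduli space. Such an $X$ has Picard rank $1$, and the special Mumford--Tate group of $h^\perp \subset H^2(X,\BQ)$ is $\mathrm{SO}(h^\perp)$. The letter $\sigma$ denotes a holomorphic symplectic form.

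\section{Beauville--Mukai systems}\label{sec:BM}
We describe the special fiber of the degeneration, and give a local model for its deformations near a nodal fiber.

\subsection{Curve classes}\label{classes}
Let $S$ be a very general $K3$ surface of genus $n$, with $\Pic(S) = \BZ C$. Put $d = n-1-\rho$, and let
\[ \pi: X_0 \to |C| = \BP^n \]
be the relative compactified Jacobian of degree $d$. It is the moduli space of stable sheaves with Mukai vector $v = (0,C,-\rho)$, and $\pi$ is a Lagrangian fibration. Let $L$ be the pullback of the hyperplane class.

The Mukai isomorphism identifies $H_2(X_0,\BZ)$ with $H^*(S,\BZ)/\BZ v$. We normalize it so that the curve defined by a sheaf $\mathcal{E}$ on $S \times \BP^1$ has class $v(R\pr_{S*}\mathcal{E})$. A vector $a$ has residue $\pm(a,v)$ and norm $a^2 - (a,v)^2/(2n-2)$. The Hodge classes are spanned by
\[ \beta_\circ = (1,0,1), \qquad F = (0,0,-1), \]
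and $L = (F,-)$. The primitive class
\[ \beta = \beta_\circ + pF \]
has the invariants \eqref{invariants} and satisfies $L \cdot \beta = 1$. Hence a genus $0$ stable map of class $\beta$ has one \emph{horizontal} component, which is a section of $\pi$ over a line. All other components are contracted by $\pi$. The class of a curve contracted by $\pi$ is a positive multiple of $F$.

We recall the shape of the simplest singular fibers. Over a curve with $k$ nodes, the normalization of the fiber is a $(\BP^1)^k$-bundle over an abelian variety, and the normalization map is unramified. Over a curve with one cusp, it is a $\BP^1$-bundle over an abelian variety, and the normalization map is bijective. In both cases each $\BP^1$ parametrizes subsheaves of a fixed sheaf with a fixed quotient of length $1$, so it has class $F$.

\subsection{Pencils and nets}
The discriminant $\Sigma \subset \BP^n$ is an irreducible hypersurface. It is dual to $S \subset \BP^n$ if $n \geq 3$, and to the branch sextic if $n=2$. Let $\Sigma^\circ$ be the open subset of curves whose only singularity is one node. It is nonsingular, and its tangent hyperplane at a curve consists of the curves through the node. An Euler characteristic count gives
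\[ \nu := \deg \Sigma = 6n+18. \]

Consider a line $\ell \subset \BP^n$ which meets $\Sigma$ only along $\Sigma^\circ$. We call it a \emph{transversal pencil} if it is transversal to $\Sigma$, and a \emph{tangent pencil} if it is transversal except for one simple tangency. Tangent pencils exist: take a general tangent line to a general plane section of $\Sigma$.

A transversal pencil has distinct base points $q_1, \ldots, q_{2n-2}$, and its total space is the blowup of $S$ at these points. The Picard group of the generic fiber is therefore freely generated by the $q_i$. So the sections of $\pi$ over $\ell$ are
\[ R_m = \CO\Big(\sum m_i q_i\Big), \qquad m \in \BZ^{2n-2}, \quad \sum m_i = d. \]
By Riemann--Roch on the blowup,
\begin{equation}\label{sectionclass}
[R_m] = \beta_\circ + \sum_i \binom{m_i}{2} F.
\end{equation}

\begin{lem}\label{net}
Each singular member of a general plane $\Pi \subset \BP^n$ has one node, two nodes, or one cusp, and no other singularity. Cuspidal members exist, and they are singular points of $\Sigma$.
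\end{lem}

\begin{proof}
Each component of the locus of curves of geometric genus $g$ in $|C|$ has dimension $g$, and its general member is nodal \cite[Corollary 1.2]{C2}. This proves the first claim. The singular points of the members form a complete curve in $\Pi \times S$. On this curve the Hessian is a section of the ample bundle $(\CO(1) \boxtimes \CO(C))^{\otimes 2}$, so it vanishes somewhere. Near a cuspidal member, the reduced equation of $\Sigma$ is the pullback of the discriminant $4a^3+27b^2$ of the versal deformation. It vanishes to order at least $2$.
\end{proof}

\subsection{Nodal fibers}\label{nodal}
Let $\CY$ be the $3$-fold glued from copies of $\BC^3$ with coordinates $(x_k,y_k,t)$, for $k \in \BZ$, by requiring that
\[ x_{k+1} = 1/y_k \]
and that $s = x_ky_k + kt$ be independent of $k$. The forms $dx_k \wedge dy_k$ glue to a relative symplectic form over the $t$-line. The locus $s=t=0$ is an infinite chain of rational curves $E_k$. The function $x_k$ defines a holomorphic map $\CY \to \BP^1$, which has degree $1$ on $E_k$ and is constant on the other curves of the chain. The period of $E_k$ is $\pm 2\pi i\, t$, with sign independent of $k$.

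For $N>0$, put
\[ \Gamma = \bigcup_{|k|<N} E_k, \qquad I = \{-N, \ldots, N-1\}, \qquad x = x_{-N}, \qquad y = y_{N-1}. \]
The union of the charts with $k \in I$ maps properly to the hypersurface
\begin{equation}\label{hypersurface}
xy = \prod_{j \in I}(s-jt).
\end{equation}
This map contracts $\Gamma$ to the origin and is an isomorphism elsewhere.

An \emph{orientation} of $b \in \Sigma^\circ$ is a choice of branch at the node. It fixes the sign of the vanishing cycle. Let $B$ be a small ball around $b$, and choose a Lagrangian section of $\pi$ over $B$. The bundle $T^*B$ is the Lie algebra of the relative Jacobian. The vanishing cycle gives a period $2\pi i\, ds$, where $s$ is an equation of $\Sigma$. Complete $s$ to coordinates $(s,u')$ on $B$, and let $(\log x_0, u'')$ be the dual coordinates on the fibers of $T^*B$. By the toric description of nodal degenerations \cite{Mu, HO}, these coordinates give a symplectic identification of the universal cover of $\pi^{-1}(B)$ with the part over $B$ of
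\begin{equation}\label{cover}
\CY|_{t=0} \times \BC^{2n-2}, \qquad u = (u',u'') \in \BC^{2n-2}.
\end{equation}
Each $E_k \times \{u\}$ maps to a curve of class $F$.

\begin{lem}\label{collision}
Let $\ell_0$ be a tangent pencil with point of tangency $b$, and orient $\Sigma$ near $b$. Let $\ell$ be a nearby transversal pencil, with coordinate $z$, and let $z_1,z_2$ be its nodal members near $b$. Exactly two base points $q_1,q_2$ of $\ell$ are close to the node of $b$. They can be numbered so that, on a fixed disc, a lift of $R_m$ to \eqref{cover} satisfies
\[ x_0 = (z-z_1)^{m_1}(z-z_2)^{m_2} \cdot \mathrm{unit}. \]
As $\ell \to \ell_0$, the unit, the functions $u$, and the section outside the disc all converge. The limits depend on $(m_1,m_2)$ only through $m_1+m_2$.
\end{lem}

\begin{proof}
Since the tangency is simple, any other member of $\ell_0$ passes through the node transversally to both branches. This gives two nearby base points $q_1, q_2$ of $\ell$, which lie on different branches of the nodal curve $z_1$.

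Near the node, the universal curve over $B$ has equation $\eta\eta' = s$. The relative differential dual to $\log x_0$ is $d\eta/\eta$ plus an exact form there, and those dual to $u''$ are exact. So along the Abel map $x_0$ is $\eta$ times a unit, and $u''$ is holomorphic.

Each $q_i$ defines a section of the universal curve over $\ell$. In the limit this section passes through the node, and $s$ has a double zero on $\ell_0$. Hence $\eta(q_i)$ has exactly one zero in the disc, which is $z_1$ or $z_2$. The zeros for $q_1$ and $q_2$ differ by the first paragraph. The lemma follows by adding up the Abel maps of all base points.
\end{proof}

\subsection{Monodromy}
The orientations form a double cover of $\Sigma^\circ$. Fix an irreducible component $\widetilde\Sigma$ of this cover. From now on all orientations are taken in $\widetilde\Sigma$.

\begin{lem}\label{monodromy}
The space of transversal pencils, equipped with an ordered pair of distinct oriented nodal members and a numbering of the base points, is connected.
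\end{lem}

\begin{proof}
Without the numbering the space is open in $\widetilde\Sigma \times \widetilde\Sigma$, hence connected. Let $G$ be the fundamental group of the space of transversal pencils. We must show that the stabilizer of two oriented nodal members induces all permutations of the base points.

By Lemma \ref{collision}, a small loop $g$ around the tangent pencils transposes two nodal members and two base points. It fixes the other base points and the other oriented nodal members. The action of $G$ on the nodal members is $2$-transitive. So is its action on the base points: for $n \geq 3$ the pencils through two distinct points of $S$ form a Grassmannian bundle, and for $n=2$ there are only two base points. Thus $G$ surjects onto both $\mathfrak{S}_\nu$ and $\mathfrak{S}_{2n-2}$.

The kernel of $G \to \mathfrak{S}_{2n-2}$ maps onto a normal subgroup of $\mathfrak{S}_\nu$ of index at most $(2n-2)! < \nu!$. That subgroup contains the alternating group. We can therefore conjugate $g$ so that it induces any given transposition of the base points, while the two nodal members it moves avoid the given pair.
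\end{proof}

\subsection{Deformations}\label{deformations}
On the standard cover of $\BP^n$, the closed forms $d\log(z_i/z_j)$ define vertical symplectic vector fields on $X_0$. Regluing $X_0$ by their flows gives a $1$-parameter family of Lagrangian fibrations, the Tate--Shafarevich twists; compare \cite{Mar2}. This family is trivial over small balls in $\BP^n$. Its Kodaira--Spencer class corresponds under $\sigma$ to a nonzero multiple of $L$.

Extend the symplectic forms of the twists to the Kuranishi family of $X_0$, and put
\[ t = \pm\frac{1}{2\pi i}\int_F \sigma, \qquad \tau = \int_\beta \sigma, \]
with the sign of Section \ref{nodal}. The twists form a curve in $\{t=0\}$ on which $\tau$ is a coordinate. Choose a very general disc $\BD \subset \{\tau=0\}$ through the origin, with coordinate $t$. Choose a smooth surface germ containing both curves, and let $\CX$ be the family over it. The base of $\CX$ has coordinates $(t,\tau)$. We write $\CX_\BD$ for the restriction to $\BD$ and $X_t$ for its fibers.

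For all but countably many $t$, the manifold $X_t$ has Picard rank $1$. Since $(h,h)>0$ and $(h,L)>0$, the class $h$ is then ample \cite{H1}. By Markman \cite{Mar1} (see \cite[Section 2.3]{OSY}), the invariants \eqref{invariants} determine the deformation type of the pair. So for all but countably many $t$, the pair $(X_t,\beta)$ is a very general member of the moduli space of $(X,\beta)$.

The next lemma extends the description \eqref{cover} to $\CX$. Take the universal cover of a neighborhood of $\pi^{-1}(b)$ in $\CX$, and fix a finite chain $\Gamma \times \{u\}$ in it. We center the coordinates so that $u=0$, and denote the chain by $\Gamma$.

\begin{lem}\label{model}
A neighborhood of $\Gamma$ in this cover is isomorphic, over the $(t,\tau)$-plane, to a neighborhood of $\Gamma$ in $\CY \times \BC^{2n-2} \times \BC_\tau$. For $t=0$ the isomorphism is the one given by \eqref{cover} and by the triviality of the twists over $B$.
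\end{lem}

\begin{proof}
We work with germs along $\Gamma$.

\medskip\noindent\emph{Step 1. There is a relative symplectic isomorphism modulo $t^e$ for every $e$.}
This is the argument of Kaledin and Verbitsky \cite{KV}. An isomorphism modulo $t^e$ lifts locally by Darboux's theorem. The obstruction to a global lift lies in $H^1(\Gamma, \CO/\BC\{\tau\})$, where $\CO$ is the structure sheaf of $\{t=0\}$. The singularity $xy = s^{2N}$ is rational, so $H^i(\Gamma,\CO)=0$ for $i>0$. Hence the obstruction group is $H^2(\Gamma,\BC) \otimes \BC\{\tau\}$, and the obstruction is the $t^e$-coefficient of the difference of the periods. It vanishes, because each $E_k$ has period $\pm 2\pi i\, t$ on both sides.

\medskip\noindent\emph{Step 2. Functions modulo $t^e$ lift to holomorphic functions.}
On the model, consider
\[ \varphi = |x|^2+|y|^2+|s|^2+|u|^2+|t|^2+|\tau|^2. \]
Its zero set is $\Gamma$, and its Levi form is positive definite for $t \neq 0$. By \L{}ojasiewicz's inequality, the Levi form is bounded below by a positive multiple of $|t|^a$ for some $a$. Pull back $\varphi$ by local holomorphic lifts of an isomorphism modulo $t^{a+3}$, and patch by a partition of unity. Patching changes the Levi form by $O(|t|^{a+1})$. We obtain a nonnegative plurisubharmonic function with zero set $\Gamma$ on the cover of $\CX$.

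Its small sublevel sets are weakly pseudoconvex and have trivial canonical bundle. They are K\"ahler, since hypersurfaces transversal to the $E_k$ define a line bundle which is ample on $\Gamma$, hence positive near $\Gamma$. By the Ohsawa--Takegoshi theorem for weakly pseudoconvex K\"ahler manifolds \cite{De}, holomorphic functions extend from $\{t=0\}$. The claim follows by induction on $e$.

\medskip\noindent\emph{Step 3. Construction of the isomorphism.}
Lift $x,y,s,u$ to holomorphic functions, starting from a very high order in $t$. They satisfy \eqref{hypersurface} to the same order. The hypersurface \eqref{hypersurface} is smooth over $t \neq 0$, so its relative Jacobian ideal contains a fixed power of $t$. By Newton's lemma we can correct $x,y,s$ so that \eqref{hypersurface} holds exactly, and they still agree with the model to high order.

Consider a point of $\Gamma$ in the $k$-th chart, and let $j \in I$ with $j<k$. The equation $s=jt$ defines a smooth hypersurface germ, on which $t$ is a unit times $x_ky_k$. On it $y$ is a unit times $y_k t^{N-1-k}$, so $y$ does not vanish identically. Hence $s-jt$ divides $x$. In the same way $s-jt$ divides $y$ for $j>k$. Therefore
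\[ x \Big/ \prod_{j \in I,\, j<k}(s-jt), \qquad y \Big/ \prod_{j \in I,\, j>k}(s-jt) \]
are holomorphic. With $u,t,\tau$, these functions define a map to the model. It is the given isomorphism for $t=0$, so it is an isomorphism near $\Gamma$.
\end{proof}

\section{Limits of rational curves}\label{sec:limits}
We classify the limits of rational curves in $X_t$ which lie over transversal pencils, and then compare the irreducible components they come from.

\subsection{States}
For a partition $\lambda$ and $c \in \BZ$, the \emph{Maya diagram} of \emph{charge} $c$ is the set
\[ \sM(\lambda,c) = \{\lambda_k - k + c : k \geq 1\} \subset \BZ. \]
Its elements are called \emph{beads}. Every subset of $\BZ$ which is bounded above and contains all sufficiently negative integers has this form, for a unique $(\lambda,c)$. For $\sM = \sM(\lambda,c)$, put
\[ P_{\sM,k}(s,t) = \prod_{j \in \sM,\, j \geq k}(s-jt) \Big/ \prod_{j \notin \sM,\, j<k}(s-jt). \]
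Then $P_{\sM,k}(s,0) = s^{c-k}$. The smaller of the degrees of the numerator and the denominator is $d_{k-c}(\lambda)$, where $d_j(\lambda)$ is the number of boxes of $\lambda$ of content $j$. The numbers $d_j(\lambda)$ determine $\lambda$ and add up to $|\lambda|$.

A \emph{state} $\bs = (\ell,m,\lambda)$ consists of a transversal pencil $\ell$ with oriented nodal members $z_1, \ldots, z_\nu$, a section $R_m$ over $\ell$, and partitions $\lambda^1, \ldots, \lambda^\nu$, such that
\begin{equation}\label{energy}
\sum_i \binom{m_i}{2} + \sum_\alpha |\lambda^\alpha| = p.
\end{equation}
Consider a sequence of maps from $\BP^1$ to fibers of $\CX$ with $t \neq 0$ and $(t,\tau) \to 0$. We say that it \emph{converges to $\bs$} if, after reparametrization, the following hold.
\begin{enumerate}
\item[(a)] The maps converge to $R_m$ uniformly on compact subsets of $\ell \setminus \Sigma$.
\item[(b)] On a small disc around $z_\alpha$, their lifts to the universal cover converge as cycles to the lift of $R_m$ plus $\sum_j d_j(\lambda^\alpha) E_{c+j}$. Here $E_c$ is the curve met by the lift of $R_m$.
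\end{enumerate}
By \eqref{sectionclass} and \eqref{energy}, such maps eventually have class $\beta$. In particular they lie over $\tau=0$.

\subsection{Gluing}\label{gluing}
Let $\ell \simeq \BP^1$ be a transversal or tangent pencil, and let $R$ be a section of $\pi$ over it. Around each point of $\ell \cap \Sigma$, choose a small disc with centered coordinate $z$, and a lift of $R$ to \eqref{cover}. Attach to the disc a Maya diagram $\sM$ of some charge $c$ and a finite set $J \subset \BZ \setminus \sM$. We require that $J$ be empty except at a point of tangency, and that along $R$
\[ x_0 = e^{\xi} s^{c} z^{|J|} \]
for a holomorphic function $\xi(z)$. We apply Lemma \ref{model} with $N$ large compared to these data.

Introduce parameters $w = (w_j)_{j \in J}$. We construct a germ of complex manifold $\CW \to \BP^1$ along a section, again denoted $R$. Away from the centers of the discs, $\CW$ is a neighborhood of the graph of $R$ in $\BP^1 \times \CX \times \BC^J$. Over a disc it has coordinates $(z,\xi,s,u,t,\tau,w)$. The two pieces are glued over an annulus by
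\begin{equation}\label{glue}
x_0 = e^{\xi}\, P_{\sM,0}(s,t) \prod_{j \in J}(z-w_j).
\end{equation}
The map $\pi$ extends to the hypersurface $\{t=0\}$ of $\CW$, being given by $(s,u')$ over the discs. Let $\CH$ be the germ at $R$ of the space of sections of $\CW \to \BP^1$. The functions $t,\tau,w$ are constant on each section.

\begin{lem}\label{sections}
The space $\CH$ is smooth, and $t: \CH \to \BC$ is a submersion. The map
\[ (\pi, w): \CH|_{t=0} \to \mathrm{Hom}(\BP^1,\BP^n) \times \BC^J \]
is a local isomorphism.
\end{lem}

\begin{proof}
Let $\CN$ be the normal bundle of $R$ in $\CW$. Let $\CN' \subset \CN$ be the subbundle on which $dt$, $dw$, and $d\pi$ vanish. The kernel of $d\tau$ in $\CN'$ is framed by the Hamiltonian vector fields of coordinates on $\BP^n$; over a disc these are $\partial_\xi$ and $\partial_{u''}$. So there is an extension
\[ 0 \to \Omega_{\BP^n}|_\ell \to \CN' \to \CO_\ell \to 0. \]
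By the construction of the twists, its class is a nonzero multiple of the cocycle $d\log(z_i/z_j)$. It is therefore the Euler sequence, and $\CN' \simeq \CO(-1)^{n+1}$ has no cohomology. The quotient $\CN/\CN'$ is an extension of $\CO$, the direction of $t$, by $T_{\BP^n}|_\ell \oplus \CO^J$. Hence $H^1(\CN)=0$ and $H^0(\CN) = H^0(\CN/\CN')$, which proves the lemma.
\end{proof}

A section gives a function $s(z)$ on each disc. Let $\CH' \subset \CH$ be defined by
\begin{equation}\label{constraint}
s(w_j) = jt, \qquad j \in J.
\end{equation}
For a point of $\CH'$, formula \eqref{glue} gives functions
\begin{align*}
x &= e^{\xi} \prod_{j \in I \cap \sM}(s-jt) \prod_{j \in J}(z-w_j), \\
y &= e^{-\xi} \prod_{j \in I \setminus (\sM \cup J)}(s-jt) \prod_{j \in J}\frac{s-jt}{z-w_j},
\end{align*}
which are holomorphic on the whole disc and satisfy \eqref{hypersurface}. They are small by the maximum principle. So by Lemma \ref{model}, a point of $\CH'$ with $t \neq 0$ defines a holomorphic map from $\BP^1$ to a fiber of $\CX$.

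\subsection{Transversal pencils}
Given a state $\bs$, apply this construction to $R_m$. At $z_\alpha$ use a lift meeting $E_0$, the diagram $\sM(\lambda^\alpha,0)$, and $J = \emptyset$. Let $\CH(\bs)$ be a small polydisc in the resulting space $\CH = \CH'$, with $t$ as one of the coordinates.

\begin{prop}\label{sheets}
\leavevmode
\begin{enumerate}
\item[(i)] For small $t \neq 0$, the fiber $\CH(\bs)_t$ maps onto a connected open subset of the nonsingular locus of $\Mbar_{0,0}(X_t,\beta)$.
\item[(ii)] Let $f_k: \BP^1 \to X_{t_k}$ have class $\beta$, where $t_k \neq 0$ and $t_k \to 0$. Suppose that the $f_k$ converge to a stable map lying over a transversal pencil. Then a subsequence converges to a state.
\item[(iii)] A sequence which converges to $\bs$ eventually lies in $\CH(\bs)$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider points of $\CH(\bs)$ with $t \neq 0$ tending to $R_m$. On a disc we have $x_k = e^\xi P_{\sM,k}(s,t)$. Each $s-jt$ has one zero there, which tends to the center. The multiplicity of $E_k$ in the limit is the degree which $x_k$ loses in the limit. This is the smaller of its numbers of zeros and poles, namely $d_k(\lambda^\alpha)$. Hence the maps converge to $\bs$. So they have class $\beta$, and $\tau$ vanishes on $\CH(\bs)$.

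For $t \neq 0$, the map $(\xi,s) \mapsto (x,y,s)$ to the surface \eqref{hypersurface} is a local isomorphism. Deformations of a section in a fiber of $\CW$ are thus the same as deformations of the associated map to $X_t$, also over Artinian bases. Now (i) follows from Lemma \ref{sections}.

In the situation of (ii) or (iii), the maps converge to a section $R_m$ away from the nodal members, since smooth fibers contain no rational curves. Lift them on a disc so that $R_m$ meets $E_0$. The lifted vertical part of the limit is connected and has degree at most $p$, so it lies in $\Gamma$ for $N$ large. Thus $x,y,s,u$ pull back to holomorphic functions on the disc, and these converge. For $j \in I$, the function $s-jt_k$ has one simple zero, and these zeros are distinct. By \eqref{hypersurface}, each of them is a zero of exactly one of $x$ and $y$. Hence
\[ x_0 = e^{\xi_k} P_{\sM,0}(s,t_k) \]
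for one of finitely many Maya diagrams $\sM$. The winding number on the boundary shows that $\sM$ has charge $0$. Pass to a subsequence on which all these diagrams are constant. For a suitable branch, $\xi_k$ converges on the boundary of the disc, and hence inside. So the $f_k$ give sections of $\CW$ which converge to $R_m$. By the first paragraph they converge to the state defined by the diagrams; the condition \eqref{energy} holds since the class is $\beta$. This proves (ii). It also proves (iii), because the limit multiplicities determine the diagrams.
\end{proof}

Let $T_t(\bs)$ be the irreducible component of $\Mbar_{0,0}(X_t,\beta)$ which contains the image of $\CH(\bs)_t$. Two states are \emph{equivalent} if they give the same component for all sufficiently small $t \neq 0$.

The points of $\CH(\bs)$ with $t=0$ correspond to the parallel transports of $\bs$ to nearby pencils. By Proposition \ref{sheets}(iii), these are equivalent to $\bs$. Hence transport along any path of transversal pencils preserves the equivalence class.

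\subsection{Tangent pencils}
Let $\bs$ be a state. Choose $\alpha \neq \alpha'$ and $i \neq i'$, and a bead which belongs to $\sM(\lambda^\alpha,m_i)$ but not to $\sM(\lambda^{\alpha'},m_{i'})$. Transfer it from the first diagram to the second. The new diagrams have charges $m_i-1$ and $m_{i'}+1$, and they define new values of $\lambda^\alpha, m_i, \lambda^{\alpha'}, m_{i'}$. Keep all other data. We call this reversible operation a \emph{move}.

\begin{prop}\label{moves}
A move takes a state to an equivalent state.
\end{prop}

\begin{proof}
By Lemma \ref{monodromy} and transport, we may assume that $\ell$ is arbitrarily close to a tangent pencil $\ell_0$, and that the chosen nodal members and base points are the $z_1,z_2,q_1,q_2$ of Lemma \ref{collision}. Put $\sM_i = \sM(\lambda^i,m_i)$ for $i=1,2$. Apply Section \ref{gluing} to the limit of $R_m$ over $\ell_0$. At the point of tangency take
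\[ \sM = \sM_1 \cap \sM_2, \qquad J = (\sM_1 \cup \sM_2) \setminus \sM, \]
and at the other nodal members take $\sM(\lambda^\alpha,0)$. If $c$ is the charge of $\sM$, then $2c+|J| = m_1+m_2$. So these data are admissible by Lemma \ref{collision}.

On the disc around the point of tangency, the Morse lemma gives $s(z) = \zeta(z)^2+\epsilon$. Here the coordinate $\zeta$ and the constant $\epsilon$ depend holomorphically on the point of $\CH$. By Lemma \ref{sections}, the functions $t$, $\epsilon$, and $\zeta_j = \zeta(w_j)$ are part of a coordinate system on $\CH$. The equations \eqref{constraint} become
\[ \zeta_j^2 = jt - \epsilon, \qquad j \in J. \]
For small $t \neq 0$, they describe a fiber product of double covers of the $\epsilon$-disc with distinct branch points. This curve is smooth and connected. Hence the fiber $\CH'_t$ is a connected manifold.

Now let $J = J_1 \sqcup J_2$ be any decomposition. Let $m'_i$ be the charge of $\sM \cup J_i$ for $i=1,2$, and let $m'_i=m_i$ otherwise. By Lemma \ref{collision}, the section $R_{m'}$ over $\ell$, together with $w_j = z_i$ for $j \in J_i$, is a point of $\CH'$ with $t=\tau=0$. At this point $\epsilon \neq 0$, so $\CH'$ is smooth over the $t$-line there. At nearby points of $\CH'$, equations \eqref{glue} and \eqref{constraint} give
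\[ x_0 = P_{\sM \cup J_i,0}(s,t) \cdot \mathrm{unit} \]
near $z_i$. As in Proposition \ref{sheets}, the associated maps tend to $R_{m'}$, with the multiplicities prescribed by $\sM \cup J_i$ at $z_i$ and by $\lambda^\alpha$ at the other nodal members.

One decomposition of $J$ gives $\bs$. By connectedness, all maps in $\CH'_t$ then have class $\beta$, so they lie over $\tau=0$ and belong to one irreducible component. Another decomposition gives the result of the move. It is a state since its class is $\beta$, and it is equivalent to $\bs$ by Proposition \ref{sheets}.
\end{proof}

\subsection{Combinatorics}
A state is \emph{standard} if all $m_i$ lie in $\{0,1\}$, the partition $\lambda^1$ is the single row $(p)$, and the other partitions are empty. Standard states exist, and they are all equivalent by Lemma \ref{monodromy}.

\begin{prop}\label{standard}
Every state with $m \neq 0$ is equivalent to a standard state.
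\end{prop}

\begin{proof}
Since $0 \leq d < 2n-2$, a nonzero $m$ is not constant. Consider the finite set of states reached from the given one by moves. Call one of them \emph{extremal} if the first row of $\lambda^1$ is as long as possible. We show that an extremal state is standard.

Let $\bar\lambda$ be $\lambda^1$ without its first row. Then $\sM(\bar\lambda,c-1)$ is $\sM(\lambda^1,c)$ without its largest bead. Removing any other bead lengthens the first row. Hence in an extremal state
\begin{equation}\label{inc1}
\sM(\bar\lambda, m_i-1) \subset \sM(\lambda^\alpha, m_{i'}) \qquad (\alpha \neq 1,\ i \neq i').
\end{equation}
Comparing charges gives $|m_i-m_{i'}| \leq 1$. A move which does not involve $\lambda^1$ preserves extremality, so it cannot create a difference of $2$ between charges. Therefore
\begin{equation}\label{inc2}
\sM(\lambda^{\alpha'}, m_{i'}) \subset \sM(\lambda^\alpha, m_i)
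\end{equation}
whenever $1,\alpha,\alpha'$ are distinct, $i \neq i'$, and $m_i \geq m_{i'}$. We also note that $\sM(\mu,c-1) \subset \sM(\mu,c)$ holds only for $\mu = \emptyset$.

Suppose that $m_i = m_{i'}+1$ for some $i,i'$. Then \eqref{inc1} is an equality, so $\lambda^\alpha = \bar\lambda$ for all $\alpha \neq 1$. Now \eqref{inc2} gives $\bar\lambda = \emptyset$, and the state is standard.

Otherwise $m=0$. By \eqref{inc2}, all $\lambda^\alpha$ with $\alpha \neq 1$ are equal to one partition $\mu$. If also $\lambda^1=\mu$, then no move is possible, although we reached this state from one with $m \neq 0$. So $\lambda^1 \neq \mu$. By \eqref{inc1}, we have
\[ \sM(\mu,0) = \sM(\bar\lambda,-1) \cup \{j\} \]
with $j \notin \sM(\lambda^1,0)$. Move the bead $j$ from $(\lambda^2,m_2)$ to $(\lambda^1,m_1)$. This gives $m_1=1$, $m_2=-1$, and $\lambda^2=\bar\lambda$. At least two beads of the diagram of $(\lambda^1,m_1)$ are now missing from that of $(\lambda^3,m_2)$. Move one which is not the largest bead of the former.

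We have returned to $m=0$, and the largest bead of $\lambda^1$ has not decreased. So the new state is extremal. It has $\lambda^2 = \bar\lambda$ and $\lambda^4=\mu$, and \eqref{inc2} forces $\bar\lambda=\mu$. Then $\sM(\mu,-1) \subset \sM(\mu,0)$. Hence $\mu = \bar\lambda = \emptyset$, and the extremal state we started from is standard.
\end{proof}

The hypothesis is needed in this argument: a state with $m=0$ and $\lambda^1 = \cdots = \lambda^\nu$ admits no move.

\section{Irreducible components}\label{sec:components}
We show that every component of the moduli space comes from a state with $m \neq 0$, and deduce the main results.

\subsection{Limits of components}
Let $T$ be a component of $\Mbar_{0,0}(X,\beta)$ whose curves sweep out a subvariety $Z$ of codimension $r$. We say that $T$ has \emph{type} $r$. By \cite[Proposition 1.1]{OSY} and its proof, we have $1 \leq r \leq n$. Moreover, a general fiber $V$ of the maximal rationally connected fibration of $Z$ has dimension $r$, and two general points of $V$ lie on a curve of $T$.

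Let $Z_m \subset X_0$ be the closure of the union of the sections $R_m$, taken over all transversal pencils and all numberings of their base points. Counting parameters in the fibers of $\pi$ gives
\begin{equation}\label{dimZm}
\dim Z_m \leq n + \#\{i : m_i \neq 0\}.
\end{equation}

\begin{prop}\label{domination}
Let $t_k \to 0$ with $X_{t_k}$ very general, and let $T_k$ be a component of $\Mbar_{0,0}(X_{t_k},\beta)$ of type $r$. After passing to a subsequence, there is a state $\bs = (\ell,m,\lambda)$ with
\[ T_k = T_{t_k}(\bs), \qquad \dim Z_m \geq 2n-r. \]
\end{prop}

\begin{proof}
Let $G_k \subset X_{t_k} \times X_{t_k}$ be the variety of pairs of points on a common curve of $T_k$. It is the closure of the union of the products $V \times V$, and has dimension $2n$. It is a component of the effective cycle $\ev_{12*}[\Mbar_{0,2}(X_{t_k},\beta)]$, whose class is independent of $k$ by deformation invariance \cite[Section 1.2]{OSY}. So the $G_k$ have bounded volume. We may assume that their class is constant, and by Bishop's theorem that they converge to an effective cycle $G_0$ on $X_0 \times X_0$.

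\medskip\noindent\emph{Step 1. We have}
\begin{equation}\label{positive}
\int_{G_0} \pr_1^*\big((\sigma\bar\sigma)^{n-r}L^r\big)\, \pr_2^*L^r > 0.
\end{equation}
On $Z \subset X_{t_k}$, the form $(\sigma\bar\sigma)^{n-r}$ is generically pulled back from a volume form on the base of the fibration. The Hodge structure $h^\perp$ is irreducible and has a nonzero $(2,0)$-part, so it restricts to zero on a resolution of $V$. Hence $L$ restricts to $h/(\beta,\beta)$ there. By Fubini's theorem, the integral analogous to \eqref{positive} on $G_k$ is positive, and is a fixed positive multiple of $Q(\sigma+\bar\sigma)$, where
\[ Q(a) = \int_{G_k} \pr_1^*(a^{2n-2r}h^r)\, \pr_2^*h^r, \qquad a \in h^\perp. \]
The polynomial $Q$ is independent of $k$ and invariant under $\mathrm{SO}(h^\perp)$. It is therefore a positive multiple of $(a,a)^{n-r}$. Letting $k \to \infty$ gives \eqref{positive}.

Represent $L$ by the Fubini--Study form. By \eqref{positive}, there is a component $G$ of $G_0$ on which a form
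\begin{equation}\label{topform}
\pr_1^*(\sigma^{n-r} \wedge dg_1 \wedge \cdots \wedge dg_r) \wedge \pr_2^*(dg'_1 \wedge \cdots \wedge dg'_r)
\end{equation}
is not identically zero. Here $g_i,g'_i$ are pullbacks of affine coordinates on $\BP^n$.

\medskip\noindent\emph{Step 2. The component $G$ is swept out by squares of sections.}
Let $(o_1,o_2) \in G$ be very general. By Gromov compactness, both points lie on the image $A$ of a limit of stable maps in the $T_k$, and $A \times A \subset G_0$. Suppose that $o_1$ or $o_2$ lies on a component of $A$ contracted by $\pi$. Then $G$ is covered by rational curves contracted by $\pi \times \pi$. The tangent direction of a covering family of rational curves is in the kernel of every holomorphic $2$-form. Thus \eqref{topform} would vanish, a contradiction. So both points lie on the horizontal component $R$ of $A$, and $R \times R \subset G$. In particular the two projections of $G$ have the same image $Z'$.

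\medskip\noindent\emph{Step 3. The variety $Z'$ has dimension $2n-r$ and dominates $\BP^n$.}
On $G_k$ we have $\pr_1^*\sigma = \pr_2^*\sigma$, and $\pr_1$ has rank at most $2n-r$. Both properties express the vanishing of differential forms, so they pass to $G$. By \eqref{topform}, we get $\dim Z' = 2n-r$. The kernel of $d\pr_1$ at $(o_1,o_2)$ is then an $r$-dimensional subspace of $T_{o_2}X_0$, on which the $dg'_i$ are independent. Since $\pr_1^*\sigma = \pr_2^*\sigma$, this subspace is the symplectic orthogonal of $T_{o_2}Z'$. Hence the Hamiltonian vector fields of $g'_1, \ldots, g'_r$ span a complement to $T_{o_2}Z'$. Their flows preserve the fibers of $\pi$ and move $Z'$ over an open subset of $X_0$. So $\pi(Z') = \BP^n$.

\medskip\noindent\emph{Step 4. Conclusion.}
By Step 3, the line $\pi(R)$ is not contained in $\Sigma$. Over such a line there are only countably many sections, since each comes from a line bundle on a fixed blowup of $S$. Hence the rational map
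\[ G \dashrightarrow \mathrm{Gr}(2,n+1), \qquad (o_1,o_2) \mapsto \pi(R), \]
has general fibers of dimension at most $2$, and so it is dominant. Thus $R$ is a section $R_m$ over a transversal pencil. Only finitely many $m$ can occur, and $Z' \subset Z_m$ for one of them. Apply Proposition \ref{sheets} to a sequence whose limit has this $R_m$ as horizontal component.
\end{proof}

\subsection{Lagrangian components}
For $m=0$ we have $\dim Z_m = n$. The states not covered by Proposition \ref{standard} therefore matter only for components of type $n$, which we now exclude.

\begin{prop}\label{nolagrangian}
The space $\Mbar_{0,0}(X,\beta)$ has no component of type $n$.
\end{prop}

We will compute a Chern number in two ways, using the next two lemmas.

\begin{lem}\label{forms}
Let $b \in \BP^n$ be a curve which is smooth, or nodal, or has one cusp as its only singularity. For every $e$, there are $n$ sections of $\Omega_{\CX_\BD/\BD}$ modulo $t^e$ near $\pi^{-1}(b)$ whose restrictions to $X_0$ are pulled back from a local basis of $\Omega_{\BP^n}$.
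\end{lem}

\begin{proof}
By Matsushita \cite{Mat}, we have $R^i\pi_*\CO_{X_0} \simeq \Omega^i_{\BP^n}$ for all $i$. Let $A^i$ be the stalk of this sheaf at $b$, and let $\delta: A^i \to A^{i+1}$ be the connecting map of the first order deformation. It is a derivation with $\delta^2=0$. On functions it factors as $d$ followed by the map
\begin{equation}\label{contraction}
\Omega_{\BP^n} \to R^1\pi_*\CO_{X_0}
\end{equation}
given by contraction with the Kodaira--Spencer class. Let $\kappa \in H^{1,1}(X_0)$ correspond to that class. Since $t$ is a coordinate on $\BD$, we have $(\kappa,L) \neq 0$. By the Fujiki relation $\int \kappa^nL^n \neq 0$, so $\kappa$ is nonzero on smooth fibers. Thus \eqref{contraction} is nonzero. It is an isomorphism because $\Omega_{\BP^n}$ is simple. The product $\bigwedge^2 A^1 \to A^2$ is injective, as it is so generically. Therefore $\delta$ acts on $A^0$ and $A^1$ as the de Rham differential, and $A^0 \to A^1 \to A^2$ is exact.

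Put $Y = \pi^{-1}(b)$, and let $\gamma$ be a \v{C}ech cocycle representing a class in $H^1(Y,\BC)$. Suppose that we have a $0$-cochain $g$ of functions on $\CX_\BD$ near $Y$ with
\[ t\gamma - \partial g = t^k c, \qquad k \geq 1. \]
Then $c$ is a cocycle, so its class in $A^1$ is killed by $\delta$. By exactness, there is a cochain $g'$ with $\partial g' \equiv tc$ modulo $t^2$. Replacing $g$ by $g+t^{k-1}g'$ increases $k$. Starting from $g=0$ and $k=1$, we reach $k=e$. The relative differentials $dg$ then glue modulo $t^e$. On $X_0$ they give the pullback of the $1$-form which \eqref{contraction} sends to the image of $\gamma$.

By base change, it remains to see that $H^1(Y,\BC) \to H^1(Y,\CO_Y)$ is surjective. This property depends only on the complex Lie group $\Pic^0(Y)$. For a curve $C_b$ with at most double points, $\Pic^0(Y) \simeq \Pic^0(C_b)$ by \cite{EGK}. So we may replace $Y$ by $C_b$. A section of $\omega_{C_b}$ which is orthogonal to $H^1(C_b,\BC)$ has no periods on the smooth locus. It is then the differential of a rational function on the normalization with at most one simple pole, at the cusp. In the cuspidal case the normalization has genus $n-1 \geq 1$. So the function is constant in all cases.
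\end{proof}

\begin{lem}\label{ruled}
Let $\Pi \subset \BP^n$ be a general plane. Let $Y \subset X_0$ be an irreducible surface which is swept out by rational curves of class $F$ and satisfies $\pi(Y) = \Sigma \cap \Pi$. Then $\int_Y c_2(X_0) > 0$.
\end{lem}

\begin{proof}
Curves of class $F$ cannot break. So there are a $\BP^1$-bundle $\varpi: Y' \to D$ over a smooth projective curve and a surjection $g: Y' \to Y$ which is birational on each fiber. By \eqref{cover}, a general fiber is immersed with normal bundle
\begin{equation}\label{normal}
\CO^{2n-2} \oplus \CO(-2).
\end{equation}
The symplectic form gives a complex $T_\varpi \to g^*T_{X_0} \to T_\varpi^\vee$. The first map vanishes at only finitely many points. Hence the middle cohomology $\mathcal{K}$ is torsion free and trivial on a general fiber, and the last cohomology $\mathcal{Q}$ has finite length. Twist by a line bundle $\CO(-1)$ of relative degree $-1$. Since $c_1(T_\varpi)^2=0$ and $\varpi_*\mathcal{K}(-1)=0$, Riemann--Roch gives
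\[ \int_{Y'} g^*c_2(X_0) = \mathrm{length}\, R^1\varpi_*\mathcal{K}(-1) + \mathrm{length}\, \mathcal{Q} \geq 0. \]
If equality holds, then $\mathcal{Q}=0$ and $\mathcal{K}$ is trivial on every fiber. So every fiber is immersed with normal bundle \eqref{normal}.

Assume this, and take a fiber $E$ lying over a cuspidal curve $b \in \Pi$. Rational curves in $X_0$ move in dimension at least $2n-2$, so the deformations of $E$ are unobstructed. Near a general point $o \in E$ they sweep out a smooth hypersurface, contained in $\pi^{-1}(\Sigma)$. Conversely, every point of $\pi^{-1}(\Sigma^\circ)$ lies on a rational curve of class $F$. As the point tends to $o$ this curve tends to $E$, which is the only rational curve of $\pi^{-1}(b)$ through $o$. Hence $\pi^{-1}(\Sigma)$ is smooth at $o$. As $\pi$ is a submersion at $o$, the discriminant is smooth at $b$. This contradicts Lemma \ref{net}.
\end{proof}

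\begin{proof}[Proof of Proposition \ref{nolagrangian}]
Suppose that there is a component of type $n$, sweeping out $Z$. A normal projective variety with an unsplit family of rational curves joining two general points is a projective space, and the curves are its lines \cite[Theorem 0.1]{CMSB}; see also \cite[Theorem 3.6]{Ke}. So the normalization of $Z$ is $\BP^n$, and its lines have class $\beta$.

The class $h$ makes the generic fiber of $\CX_\BD$ a projective variety over the field of convergent Laurent series in $t$. The above applies to it over a finite extension $K$. After a base change $t = t_1^a$, we obtain a meromorphic map
\[ f: \BP^n \times \BD_1 \dashrightarrow \CX_\BD. \]
For small $t_1 \neq 0$, the map $f_{t_1}$ is holomorphic, finite, and birational onto its image, and it takes lines to curves of class $\beta$.

\medskip\noindent\emph{Step 1. We may assume that $f_0$ is the section $b \mapsto \CO_{C_b}$ of $\pi$.}
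The image of $f_{t_1}$ has degree $1$ with respect to $L$. Its limit cycle thus has a unique component $P_0$ dominating $\BP^n$. This component has multiplicity $1$, and $\pi|_{P_0}$ is birational.

Fix a linear form $l_0$ on $\BP^n_K$. The functions $l/l_0$, with $l$ linear, which are regular at the generic point of $P_0$ form a lattice of rank $n+1$ over the valuation ring of $K$. A basis restricts to linearly independent functions on $P_0$, and so defines a linear system of dimension $n$. The moving part of a general member lies in a limit of images of hyperplanes. Its image under $\pi$ therefore has degree at most $1$, and the linear system is the one defining $\pi$. Using a suitable such basis as coordinates, we make $f_0$ a rational section of $\pi$.

Over a general pencil this section is some $R_m$, and $m$ is invariant under monodromy. By Lemma \ref{monodromy} it is constant. Hence $d=0$ and $m=0$, as claimed.

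\medskip\noindent\emph{Step 2. Resolution.}
Resolve $f$ by blowing up smooth centers over $t_1=0$. This gives
\[ \varepsilon: W \to \BP^n \times \BD_1, \qquad \tilde f: W \to \CX_\BD. \]
We claim that $\pi \circ \tilde f = \varepsilon$ on the special fiber. Let $\varepsilon(o) = (b,0)$, and let $b' \in \BP^n$ be general. Approach $o$ by points with $t_1 \neq 0$, and join these points to $b'$ by lines. The images of the lines converge to a connected curve of class $\beta$. It contains $\tilde f(o)$ and the section $f_0(\overline{bb'})$, and its other components are contracted by $\pi$. So $\pi(\tilde f(o)) \in \overline{bb'}$ for general $b'$, and the claim follows.

\medskip\noindent\emph{Step 3. For a general plane $\Pi$ and small $t_1 \neq 0$, the map $f_{t_1}$ is an immersion along $\Pi$.}
By Hartogs' theorem, pullback of forms extends to a map
\begin{equation}\label{pullback}
\varepsilon_*\tilde f^*\Omega_{\CX_\BD/\BD} \to \Omega_{\BP^n \times \BD_1/\BD_1}.
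\end{equation}
Let $b \in \Pi$. By Step 2 and Lemma \ref{net}, the forms of Lemma \ref{forms} give sections of $\tilde f^*\Omega_{\CX_\BD/\BD}$ modulo $t^e$ near $\varepsilon^{-1}(b,0)$. The sheaf $R^1\varepsilon_*\tilde f^*\Omega_{\CX_\BD/\BD}$ is coherent, so its $t_1$-power torsion has bounded order. For $e$ large, the reductions of these sections modulo $t_1$ therefore lift to local sections of the source of \eqref{pullback}. Since $\pi \circ f_0$ is the identity, their images form a basis at $(b,0)$. Hence \eqref{pullback} is surjective near $\Pi \times \{0\}$, which proves the claim.

\medskip\noindent\emph{Step 4. Comparison of Chern numbers.}
Both $f_{t_1}$ and $f_0$ are Lagrangian immersions along $\Pi$. There the pullback of the tangent bundle is an extension of $\Omega_{\BP^n}$ by $T_{\BP^n}$, so it has $c_2 = -(n+1)$. Write
\[ \lim_{t_1 \to 0} f_{t_1*}[\Pi] = [f_0(\Pi)] + \Theta \]
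with $\Theta$ effective. Then
\begin{equation}\label{residual}
\int_\Theta c_2(X_0) = 0, \qquad \int_\Theta L^2 = 0, \qquad \int_\Theta hL = h \cdot (\beta-\beta_\circ) = p > 0.
\end{equation}

The fibers of $\varepsilon$ are rationally chain connected. By Step 2, the intersection of $\Theta$ with each fiber of $\pi$ lies in a rationally chain connected subset of that fiber. Section \ref{classes} and Lemma \ref{net} leave two possibilities for a component of $\Theta$. It is either a surface as in Lemma \ref{ruled}, or the image of a fiber $\BP^1 \times \BP^1$ in the normalized compactified Jacobian of a curve with two nodes.

In the second case, the normalized Jacobian is an immersed Lagrangian. So the pullback of $T_{X_0}$ to $\BP^1 \times \BP^1$ has a filtration with quotients $\CO(\pm 2,0)$, $\CO(0,\pm 2)$, and trivial bundles. Hence $c_2(X_0)$ vanishes on this component, as does $hL$. By \eqref{residual}, the first case must occur. Lemma \ref{ruled} then gives $\int_\Theta c_2(X_0)>0$, contradicting \eqref{residual}.
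\end{proof}

\subsection{Proof of Theorem \ref{irred}}
Let $\bs_0$ be a standard state, and choose $t_k \to 0$ with $X_{t_k}$ very general. For large $k$, the space $\Mbar_{0,0}(X_{t_k},\beta)$ has the component $T_{t_k}(\bs_0)$. Suppose that the moduli space of a very general pair is reducible. Then we can choose components $T_k \neq T_{t_k}(\bs_0)$, and assume that they all have the same type $r$.

Proposition \ref{nolagrangian} gives $r<n$. By Proposition \ref{domination}, along a subsequence we have $T_k = T_{t_k}(\bs)$ for a state with $\dim Z_m \geq 2n-r > n$. By \eqref{dimZm}, this state has $m \neq 0$. It is equivalent to $\bs_0$ by Proposition \ref{standard}, a contradiction.

Thus $\Mbar_{0,0}(X,\beta)$ is irreducible. It is generically nonsingular by Proposition \ref{sheets}(i). Its dimension equals the virtual dimension of the reduced obstruction theory, so it is a local complete intersection. Hence it is reduced. \qed

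\subsection{Proof of Theorem \ref{codim}}
Let $r$ be the type of the unique component. We must show that $r = \max(1, \rho+1-2p)$.

Suppose that $2p \geq \rho$. By \cite[Theorem 0.1]{OSY}, we have $r=1$ if there are integers $d_i,r_i$ for $1 \leq i \leq n-1$ with
\[ \sum d_i = p, \qquad \sum r_i = \rho, \qquad 4d_i \geq r_i^2. \]
Write $\rho$ as a sum of $\lceil \rho/2 \rceil$ terms $r_i \in \{1,2\}$, and take $d_i=1$ for these. Set the other $d_i,r_i$ equal to $0$, and then add $p-\lceil \rho/2 \rceil \geq 0$ to $d_1$.

Suppose that $2p<\rho$, and put $e = 2p+d \leq n-2$. By \eqref{energy}, every state satisfies $\sum m_i^2 \leq e$. Proposition \ref{domination} and \eqref{dimZm} give $2n-r \leq n+e$.

For the opposite inequality, let $m$ have $p+d$ entries $1$, $p$ entries $-1$, and all other entries $0$. With empty partitions this is a state $\bs$. Any $e$ general points on a general member of $|C|$ are base points of a transversal pencil containing that member. They impose independent conditions on its canonical system, so the map $(q_i) \mapsto \CO(\sum \pm q_i)$ has rank $e$. Hence the curves in $\CH(\bs)_0$ sweep out a set of dimension $n+e$. By semicontinuity of the rank of the evaluation map, those in $\CH(\bs)_t$ sweep out at least this dimension. We conclude that $r = n-e = \rho+1-2p$. \qed

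\subsection{Proof of Corollary \ref{divisor}}
By Theorems \ref{irred} and \ref{codim}, the space $\Mbar_{0,1}(X,\beta)$ is integral and its image $Z$ is a prime divisor. A general fiber of the maximal rationally connected fibration of $Z$ is a curve. It is the only curve of class $\beta$ through a general one of its points. Hence $\ev$ is birational onto $Z$, and
\[ [Z] = \ev_*[\Mbar_{0,1}(X,\beta)] = N_\beta\, h. \tag*{\qed} \]

\end{document}
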